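# A bet on the first jump: a short proof that Lévy bond markets are incomplete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barski and Zabczyk proved that a Heath–Jarrow–Morton bond market driven by a Lévy process is incomplete when the Lévy measure has a concentration point $x_0\ne0$ and the jump coefficient is regular near $x_0$. We give a half-page proof under the same hypotheses. Let $\xi$ be the size of the first jump that falls near $x_0$, and consider the claim $\sqrt{|\xi-x_0|}$. A hedge must be worth exactly this amount as soon as the jump has occurred. But the value of a bond portfolio just after a jump is a Lipschitz function of the jump size near $x_0$, and the square root is not. No martingale representation theorem is used.

## 1. Known results and what is new

Björk, Di Masi, Kabanov and Runggaldier [4] and Björk, Kabanov and Runggaldier [5] treated the completeness of bond markets with jumps as a question about the range of a hedging operator. They showed that uniqueness of the martingale measure is equivalent to approximate completeness.

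The main theorem of Barski and Zabczyk [1, Theorem 4.13] states that exact completeness fails, already for bounded claims, when the Lévy measure has a nonzero concentration point. Their proof has four parts.

1. Claims are identified with their stochastic integrands, using the uniqueness statement in Kunita's representation theorem [8].
2. An integrand is built whose sign alternates on a sequence of annuli shrinking to $x_0$.
3. The necessity half of a moment-problem criterion, together with a mean value estimate, shows that no portfolio produces this integrand.
4. Its compensated integral is stopped at a suitable level to obtain a bounded claim.

Barski [2, Theorem 4.4] later removed the assumption that the physical measure is a martingale measure, for a jump coefficient linear in the jump size. That proof also works with integrands. It first develops stochastic integration and a representation theorem under an equivalent measure. These are the simplest proofs I know. The subject is also treated in the monograph [3], whose full text I have not been able to consult.

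**What is new.** We use a claim whose payoff becomes known at a single jump. Optional stopping then gives the value of any hedge at that jump, so the claim's martingale never has to be computed or represented. This removes parts 1, 2 and 4 and the moment criterion. Only the mean value estimate remains. The proof also applies unchanged under the physical measure (Section 4).

The underlying principle, that bond portfolios respond too regularly to the jump size, comes from [1, 4, 5]. Analysing martingales one jump at a time is classical; see Davis [6].

The complete proof is in Section 3. Section 5, which is not needed for it, derives the four other incompleteness theorems of [1] by the same method.

## 2. The model and the theorem

The setting is that of [1]. Let $Z$ be a real càdlàg Lévy process on $[0,T^*]$, with its completed natural filtration $(\mathcal F_t)$. Let $N$ be its jump measure and $\nu$ its Lévy measure, and put $\tilde N(dt,dx)=N(dt,dx)-\nu(dx)\,dt$. Let $W$ be the Wiener process in its Lévy–Itô decomposition.

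Forward rates follow
$$df(t,T)=\alpha(t,T)\,dt+\sigma(t,T)\,dW_t+\int_{\mathbb R}\gamma(t,x,T)\,N(dt,dx),$$
with predictable coefficients that vanish for $t>T$. Put
$$S(t,T)=-\int_t^T\sigma(t,s)\,ds,\qquad G(t,x,T)=-\int_t^T\gamma(t,x,s)\,ds .$$
The underlying measure $\mathbb P$ is assumed to be a martingale measure. The discounted bond prices $\hat P(t,T)=\exp(-\int_0^Tf(t,s)\,ds)$ satisfy
$$d\hat P(t,T)=\hat P(t-,T)\Big(S(t,T)\,dW_t+\int_{\mathbb R}\big(e^{G(t,x,T)}-1\big)\tilde N(dt,dx)\Big).$$
In this model $\hat P(t-,\cdot)$, $S(t,\cdot)$ and $G(t,x,\cdot)$ are continuous, hence bounded, on $[0,T^*]$.

The traded maturities form a countable dense set $J\subset[0,T^*]$. A *strategy* is a predictable process $\varphi$ with values in $\ell^1(J)$. With initial capital $v$, its discounted wealth is the càdlàg process
$$V_t=v+\int_0^t a(s)\,dW_s+\int_0^t\!\!\int_{\mathbb R}g(s,x)\,\tilde N(ds,dx),$$
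where $a(t)=\sum_{T\in J}\varphi(t,T)\hat P(t-,T)S(t,T)$ and
$$g(t,x)=\sum_{T\in J}\varphi(t,T)\,\hat P(t-,T)\big(e^{G(t,x,T)}-1\big).\tag{1}$$
For the integrals to exist, one requires that $\int a^2\,dt$ and $\iint (g^2\wedge|g|)\,d\nu\,dt$ be almost surely finite. Since $\varphi(t)\in\ell^1(J)$ and $\hat P(t-,\cdot)$ is bounded,
$$c_t:=\sum_{T\in J}|\varphi(t,T)|\,\hat P(t-,T)<\infty .$$

A strategy is *admissible* if $V$ is a martingale. An $\mathcal F_{T^*}$-measurable discounted claim $X$ is *replicable* if $V_{T^*}=X$ almost surely for some $v$ and some admissible strategy. The market is *$L^p$-complete* if every claim in $L^p$ is replicable.

A point $x_0$ is a *concentration point* of $\nu$ if
$$\nu\{x:0<|x-x_0|\le\varepsilon\}>0\quad\text{for every }\varepsilon>0.$$
This is equivalent to the definition in [1], which asks for a sequence of annuli of positive measure shrinking to $x_0$.

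**Theorem.** *Let $x_0\neq0$ be a concentration point of $\nu$. Assume that $\gamma(t,\cdot,T)$ is differentiable for all $t,T$, and that for every $t$ there is $\delta>0$ such that*
$$L:=\int_t^{T^*}\sup_{|x-x_0|\le\delta}|\partial_x\gamma(t,x,s)|\,ds<\infty .\tag{2}$$
*Both $\delta$ and $L$ may depend on $(\omega,t)$. Then the market is not $L^\infty$-complete.*

*Explicitly, put*
$$U=\{x:|x-x_0|\le |x_0|/2\},\qquad \tau=\inf\{t>0:\Delta Z_t\in U\},\qquad u(x)=\sqrt{|x-x_0|},$$
*with $\inf\emptyset=\infty$. Then the following bounded claim is not replicable:*
$$X=\begin{cases}u(\Delta Z_\tau)&\text{if }\tau\le T^*,\\ 0&\text{otherwise.}\end{cases}$$

Besides optional stopping, the proof uses two defining properties of the objects above.

* **Jumps of a compensated integral** [7, Definition II.1.27]. Almost surely, at every jump time $t$ of $Z$,
$$V_t=V_{t-}+g(t,\Delta Z_t).\tag{3}$$
* **The compensator of $N$ is $\nu(dx)\,dt$** [7, II.1.8 and II.1.21]. That is, for every predictable $H\ge0$,
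$$\mathbb E\iint H(t,x)\,N(dt,dx)=\mathbb E\iint H(t,x)\,\nu(dx)\,dt.\tag{4}$$

## 3. Proof of the theorem

Since $U$ is bounded away from $0$, each path of $Z$ has finitely many jumps in $U$. So $\tau>0$, and $\tau$ is the time of the first such jump if there is one. Suppose that an admissible strategy has $V_{T^*}=X$.

**Step 1. The hedge must be right for almost every size of the first jump.** The claim $X$ is $\mathcal F_{\tau\wedge T^*}$-measurable, so optional stopping gives $V_{\tau\wedge T^*}=X$. By (3),
$$V_{\tau-}+g(\tau,\Delta Z_\tau)=u(\Delta Z_\tau)\qquad\text{a.s. on }\{\tau\le T^*\}.$$
In other words, the predictable function
$$H(t,x)=\mathbf 1_{\{t\le\tau\}}\,\mathbf 1_U(x)\,\big|V_{t-}+g(t,x)-u(x)\big|$$
has $\iint H\,dN=0$ almost surely. By (4), for $\mathbb P\otimes dt$-almost every $(\omega,t)$ with $t\le\tau(\omega)$,
$$u(x)=V_{t-}+g(t,x)\qquad\text{for }\nu\text{-almost every }x\in U.\tag{5}$$
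Such pairs $(\omega,t)$ exist because $\tau>0$. Fix one.

**Step 2. The right side of (5) is Lipschitz near $x_0$.** Let $x,y\in I:=[x_0-\delta,x_0+\delta]$. By (2) and the mean value theorem,
$$|G(t,x,T)-G(t,y,T)|\le L|x-y|\qquad\text{for all }T.$$
In particular $G(t,x,T)\le K:=\sup_TG(t,x_0,T)+L\delta$ for all $x\in I$ and all $T$. The exponential is $e^K$-Lipschitz on $(-\infty,K]$, so (1) gives
$$|g(t,x)-g(t,y)|\le C|x-y|,\qquad C=c_t\,e^KL<\infty .$$

**Step 3. The left side is not.** Since $x_0$ is a concentration point, there are points $y_n\in (U\cap I)\setminus\{x_0\}$, tending to $x_0$, at which the equality in (5) holds. By Step 2,
$$|u(y_n)-u(y_m)|\le C|y_n-y_m| .$$
Letting $m\to\infty$ gives $\sqrt{|y_n-x_0|}\le C|y_n-x_0|$, which is false for large $n$. ∎

## 4. Two remarks on the proof

**The physical measure.** The martingale property was used only to obtain $V_{\tau\wedge T^*}=X$ almost surely. This equality is unaffected by an equivalent change of measure. So $X$ is not the terminal value of any càdlàg process that satisfies (3) and is a martingale under *some* $\mathbb Q\sim\mathbb P$. One applies optional stopping under $\mathbb Q$ and formula (4) under $\mathbb P$.

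Thus $\mathbb P$ need not be a martingale measure, and $\mathbb Q$ may even depend on the strategy. In the model $df=\alpha\,dt+\sigma\,dZ$ of [2] we have $\gamma(t,x,T)=\sigma(t,T)x$, and (2) says only that $\sigma(t,\cdot)$ is integrable. Incompleteness under the physical measure therefore follows without Girsanov's theorem or a representation theorem under $\mathbb Q$.

**Measure-valued portfolios.** The proof also applies when $\varphi(t)$ is a finite signed measure on all maturities, as in [4, 5]. Replace the sum in (1) by an integral and take $c_t=\int\hat P(t-,T)\,|\varphi(t)|(dT)$.

## 5. Supplement: Lévy measures with discrete support

The remaining incompleteness results of [1], Theorems 4.14–4.17, concern a Lévy measure carried by infinitely many atoms $x_1,x_2,\dots$ with $|x_i|\to\infty$. We assume this form for $\nu$, which is then finite, and drop the hypotheses of the Theorem. Put
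$$m_i(t)=\sup_TG(t,x_i,T)\ \ge\ G(t,x_i,t)=0 .$$

**Proposition.**

(a) *Suppose there is a strictly positive $w\in L^2(\nu)$ such that $\sup_i e^{m_i(t)}/w(x_i)<\infty$ on a set $D$ of positive $\mathbb P\otimes dt$-measure. Then the market is not $L^2$-complete.*

(b) *Suppose that $\liminf_i\sup_T|G(t,x_i,T)|=0$ holds $\mathbb P\otimes dt$-almost everywhere. Then the market is not $L^\infty$-complete.*

This contains the four theorems as follows.

* Theorems 4.14 and 4.16 assume, on a set of positive measure, that $G\le0$ or that $\sup_T|G(t,x_i,T)|$ has a finite positive limit, respectively. Take $w=1$ in (a).
* Theorem 4.17 assumes that $G$ is linear in $x$, that $|G(t,x,T)|\le\tilde G|x|$ on a set of positive measure, and that $\int e^{2(\tilde G+\varepsilon)|x|}\nu(dx)<\infty$ for some $\varepsilon>0$. Take $w(x)=e^{\tilde G|x|}$ in (a). Even $\varepsilon=0$ suffices.
* Theorem 4.15 is (b).

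**Proof.** Step 1 works for any Borel set $U$ bounded away from $0$ and any Borel function $u$. We now take $U=\{x_1,x_2,\dots\}$.

(a) Let $\tau_0=0$, and let $\tau_k$ be the $k$-th jump time of $Z$, or $\infty$ if there is none. The intervals $(\tau_{k-1},\tau_k]$ cover $(0,T^*]$. Hence $D\cap\{\tau_{k-1}<t\le\tau_k\}$ has positive measure for some $k$.

Choose $i_1<i_2<\cdots$ with $w(x_{i_n})^2\,\nu\{x_{i_n}\}\le n^{-4}$. Put $u(x_{i_n})=n\,w(x_{i_n})$, and $u=0$ elsewhere. Then $u\in L^2(\nu)$ and $u/w$ is unbounded. Let $X=u(\Delta Z_{\tau_k})$ if $\tau_k\le T^*$, and $X=0$ otherwise. By (4), $\mathbb EX^2\le T^*\int u^2\,d\nu<\infty$.

Suppose $X$ is replicable. Apply Step 1 with $\tau_k$ in place of $\tau$ and $\mathbf 1_{\{\tau_{k-1}<t\le\tau_k\}}$ in place of $\mathbf 1_{\{t\le\tau\}}$. It gives (5) at some $(\omega,t)\in D$. There,
$$u(x_i)\le\big(|V_{t-}|+c_t\big)\,e^{m_i(t)}\qquad\text{for all }i.$$
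So $u/w$ is bounded, a contradiction.

(b) Take $u=1$, so that $X=\mathbf 1_{\{\tau\le T^*\}}$. If $X$ is replicable, then
$$V_t=\mathbb P(\tau\le T^*\mid\mathcal F_t)=1-\mathbf 1_{\{t<\tau\}}\,e^{-\nu(U)(T^*-t)} .$$
By (5), almost everywhere on $\{t\le\tau\}$ we have $g(t,x_i)=e^{-\nu(U)(T^*-t)}$ for all $i$. But (1) and the hypothesis give $\liminf_i|g(t,x_i)|=0$ almost everywhere, a contradiction. ∎

## References

[1] M. Barski and J. Zabczyk, *Completeness of bond market driven by Lévy process*, Int. J. Theor. Appl. Finance 13 (2010), 635–656; arXiv:0812.1796. Theorem numbers refer to the arXiv version.

[2] M. Barski, *Incompleteness of the bond market with Lévy noise under the physical measure*, in: Advances in Mathematics of Finance, Banach Center Publ. 104 (2015); arXiv:1512.03963.

[3] M. Barski and J. Zabczyk, *Mathematics of the Bond Market: A Lévy Processes Approach*, Cambridge University Press, 2020.

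[4] T. Björk, G. Di Masi, Yu. Kabanov and W. Runggaldier, *Towards a general theory of bond markets*, Finance Stoch. 1 (1997), 141–174.

[5] T. Björk, Yu. Kabanov and W. Runggaldier, *Bond market structure in the presence of marked point processes*, Math. Finance 7 (1997), 211–239.

[6] M. H. A. Davis, *The representation of martingales of jump processes*, SIAM J. Control Optim. 14 (1976), 623–638.

[7] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[8] H. Kunita, *Representation of martingales with jumps and applications to mathematical finance*, Adv. Stud. Pure Math. 41 (2004), 209–232.
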